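\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Extremals of a Hardy-Sobolev inequality]{An elementary determination of the best constant and extremals of a Hardy-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant and all extremals of the $L^2$ Hardy-Sobolev
inequality whose weight is the inverse distance to a subspace of $\Rn$.
The proof consists of a triangular change of variables and one
integration by parts along lines. The same argument gives the sharp
$L^p$ inequality for every $1<p<n$ and every codimension $k\geq 2$.
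\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to give a short and elementary proof
of Vassilev's theorem \cite[Theorem 1.2]{V} on the best constant and
extremals of a Hardy-Sobolev inequality. The second is to show that the
proof does not depend on the exponent of the gradient being two.

In Section 2 we prove one estimate and determine when it is an equality.
The theorem is deduced from it in Section 3, and Section 4 treats the other
exponents.

We first fix the notation. Let $n\geq 3$ and $2\leq k\leq n$, and write
$z=(x,y)\in\R^k\times\R^{n-k}$, the variable $y$ being absent if $k=n$.
Functions are real valued, and integrals without a specified domain are
over $\Rn$. For $1<p<n$ we put $p^*=\frac{np}{n-p}$. The completion
$\D^{1,p}(\Rn)$ of $C_o^\infty(\Rn)$ in the norm $\norm{\nabla u}_p$ is, as
usual, identified with $\{u\in L^{p^*}:\nabla u\in L^p\}$. We always take
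a Borel representative of $u$ which is locally absolutely continuous on
almost every line parallel to a coordinate axis.

The inequality we consider belongs to a family due to Maz'ya \cite{M} and
Badiale and Tarantello \cite{BT}. Its sharp form is the following.

\begin{thrm}\label{T:main}
Let $n\geq 3$ and $2\leq k\leq n$. Every $u\in\D^{1,2}(\Rn)$ satisfies
\begin{equation}\label{e:HS}
\Bigl(\int \frac{|u|^{\frac{2(n-1)}{n-2}}}{|x|}\,dz\Bigr)^{\frac{n-2}{2(n-1)}}
\ \leq\ K\,\Bigl(\int|\nabla u|^2\,dz\Bigr)^{\frac12},
\end{equation}
where
\begin{equation}\label{e:K}
K^{-2}\ =\ (n-2)(k-1)\left[\frac{2\pi^{n/2}\,\Gamma(k-1)\,
\Gamma(\frac{n+k}{2}-1)}{\Gamma(\frac k2)\,\Gamma(n+k-2)}\right]^{\frac1{n-1}}.
\end{equation}
Equality holds if and only if
\begin{equation}\label{e:extremals}
u\ =\ C\,\bigl((|x|+t)^2+|y-y_o|^2\bigr)^{-\frac{n-2}{2}}
\end{equation}
for some $C\in\R$, $t>0$ and $y_o\in\R^{n-k}$.
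\end{thrm}

The value \eqref{e:K} corrects the one printed in the 2006 version of
\cite{V}, see Remark \ref{R:constant}.

For $k=n$ the theorem is contained in Lieb's work \cite{L}. The proof in
\cite{V} combines the existence of an extremal \cite{BT}, its cylindrical
symmetry \cite{MS}, regularity and decay estimates, and an integral
identity of Garofalo and Vassilev \cite{GV}. Mancini, Fabbri and Sandeep
\cite{MFS} obtained the result from moving planes, pointwise estimates and
the same identity; see also \cite{CFMS} for an approach through hyperbolic
symmetry. They classify all positive finite energy solutions of the
Euler-Lagrange equation, a stronger statement which we do not consider.
Alvino, Ferone and Trombetti \cite{AFT} treated $n=3$, $k=2$ and
conjectured the form of the extremals for general $p$. Lin and Ma \cite{LM}
proved that conjecture for $3\leq k\leq n-1$ by extending the integral
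identity to the $p$-laplacian. The case $k=2$ is listed as open in
\cite{LM} and \cite{DFZ}; it is included in Theorem \ref{T:p} below.

Our proof needs no existence theorem, symmetrization, regularity theory or
decay estimate. It belongs to the transportation method, from which we
borrow the following. The change of variables is that of Knothe \cite{Kn}
and Rosenblatt \cite{Ro}, used by Gromov \cite[Appendix I]{MSch} for the
isoperimetric inequality. The combination of the arithmetic-geometric mean
and H\"older inequalities is that of Cordero-Erausquin, Nazaret and Villani
\cite{CNV}. Closest to our argument is Nazaret's proof \cite{N} of the sharp
trace inequality on a half-space, where a constant unit vector is added to
Brenier's map in order to produce the boundary integral; the equality cases
in that setting are in \cite{MN}.

We make two changes to this scheme. First, we add the \emph{non-constant}
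unit field $x/|x|$, whose divergence is a multiple of the weight in
\eqref{e:HS}. Second, we use the triangular map in place of Brenier's, so
that only functions of one variable are differentiated and the argument
applies directly to Sobolev functions. The extremals are then found by
reordering the coordinates. For earlier discussions of equality cases by
means of triangular maps, see the introduction of \cite{FMP} and \cite{Ri}.

\section{A change of variables and the basic estimate}

The goal of this section is Theorem \ref{T:basic}. We begin with the
classical triangular map, and include its construction since we need it
for densities which are only integrable.

\begin{lemma}[\cite{Kn}, \cite{Ro}]\label{L:map}
Let $G$ be continuous with $0<G\leq(1+|z|^2)^{-m}$ for some $m>n/2$. Let
$F$ be a Borel function with $F>0$ a.e.\ and $\int F=\int G$. There is a
Borel map $T=(T_1,\dots,T_n)$, defined a.e.\ on $\Rn$, with the following
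properties.
\begin{enumerate}[a)]
\item $T_i$ depends only on $z_1,\dots,z_i$. For a.e.\
$(z_1,\dots,z_{i-1})$ it is an increasing, locally absolutely continuous
bijection of $\R$ as a function of $z_i$.
\item $F=G(T)\prod_{i=1}^n\partial_iT_i$ a.e.
\item $\int h(T)F\,dz=\int h\,G\,dz$ for every Borel function $h\geq0$.
\end{enumerate}
If $F=G$, the identity map has these properties.
\end{lemma}

\begin{proof}
For $0\leq i\leq n$ let $F_i(z_1,\dots,z_i)$ be the integral of $F$ in the
last $n-i$ variables, and define $G_i$ in the same way. The $G_i$ are
positive, and continuous by dominated convergence. Define
$T_1,\dots,T_n$ successively by
\begin{equation}\label{e:defT}
\int_{-\infty}^{T_i}\frac{G_i(T_1,\dots,T_{i-1},t)}{G_{i-1}(T_1,\dots,T_{i-1})}\,dt
\ =\ \int_{-\infty}^{z_i}\frac{F_i(z_1,\dots,z_{i-1},t)}{F_{i-1}(z_1,\dots,z_{i-1})}\,dt.
\end{equation}
For a.e.\ $(z_1,\dots,z_{i-1})$ both integrands are a.e.\ positive
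probability densities on $\R$, and the left one is positive and continuous.
As functions of their upper limits, both sides are therefore increasing
bijections $\R\to(0,1)$. The left is a $C^1$ diffeomorphism and the right
is absolutely continuous. This gives a).

Differentiate \eqref{e:defT} in $z_i$ and multiply the $n$ resulting
identities. The products telescope and, as $F_0=G_0$, we get b). For c),
insert b) and substitute $\zeta_i=T_i$ one variable at a time, in the order
$i=n,\dots,1$.
\end{proof}

Let $q=\frac{2(n-1)}{n-2}$, so that $2^*=2(q-1)$, and put
\[
e=\Bigl(\frac{x}{|x|},0\Bigr),\qquad
\rho=|z+e|=\bigl((|x|+1)^2+|y|^2\bigr)^{1/2},\qquad U=\rho^{2-n},
\]
\[
J(u)=\int\frac{|u|^q}{|x|}\,dz,\qquad A=\int\rho^{2-2n}\,dz .
\]
Since $\rho^2\geq1+|z|^2$ and $n\geq3$, the number $A$ is finite. Off the
subspace $x=0$ we have
\begin{equation}\label{e:U}
\operatorname{div}e=\frac{k-1}{|x|},\qquad
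\nabla U=-(n-2)\,U^{q-1}(z+e).
\end{equation}
In particular $U\in\D^{1,2}(\Rn)$ and $\norm{\nabla U}_2=(n-2)\sqrt A$.

\begin{thrm}\label{T:basic}
Suppose $u\in\D^{1,2}(\Rn)$ is positive a.e.\ and
$\int u^{2^*}=\int U^{2^*}$. Then
\begin{equation}\label{e:basic}
nA+(k-1)J(u)\ \leq\ q\sqrt A\,\norm{\nabla u}_2 .
\end{equation}
\begin{enumerate}[a)]
\item Equality holds for $u=U$.
\item If equality holds, then
$u=\lambda^{\frac{n-2}2}U(\lambda x,\lambda y+b)$ a.e., for some
$\lambda>0$ and $b\in\R^{n-k}$.
\end{enumerate}
\end{thrm}

\begin{proof}
Let $T$ be the map of Lemma \ref{L:map} for $F=u^{2^*}$ and
$G=U^{2^*}=\rho^{-2n}$. Write $T=(T',T'')\in\R^k\times\R^{n-k}$ and set
\[
V=T+e .
\]
Parts c) and b) of the lemma and the arithmetic-geometric mean inequality
give
\begin{equation}\label{e:AG}
nA\ =\ n\int G(T)^{-\frac1n}F\,dz
\ =\ n\int u^q\Bigl(\prod_i\partial_iT_i\Bigr)^{\frac1n}dz
\ \leq\ \int u^q\sum_i\partial_iT_i\,dz .
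\end{equation}
Since $T\cdot e\leq|T'|$, we have $|V|^2\leq|T|^2+2|T'|+1=\rho(T)^2$. Hence,
again by part c),
\begin{equation}\label{e:moment}
\norm{u^{q-1}V}_2^2\ \leq\ \int\rho(T)^2F\,dz\ =\ \int\rho^2G\,dz\ =\ A .
\end{equation}
In particular $V_i\,\partial_i(u^q)=q\,u^{q-1}V_i\,\partial_iu$ is
integrable on $\Rn$.

On almost every line parallel to the $z_i$-axis, $e_i$ is smooth, bounded
and non-decreasing, because $k\geq2$. Thus $V_i$, like $T_i$, is an
increasing, locally absolutely continuous bijection of $\R$ there. We may
therefore integrate $u^q\,\partial_iV_i$ by parts along almost every such
line without boundary terms, see Lemma \ref{L:parts} below. Using
\eqref{e:AG}, \eqref{e:U}, Fubini's theorem, the Cauchy-Schwarz inequality
and \eqref{e:moment}, we find
\begin{equation}\label{e:chain}
\begin{aligned}
nA+(k-1)J(u)\ &\leq\ \int u^q\sum_i\partial_iV_i\,dz
\ =\ -q\int\nabla u\cdot u^{q-1}V\,dz\\
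&\leq\ q\,\norm{\nabla u}_2\,\norm{u^{q-1}V}_2
\ \leq\ q\sqrt A\,\norm{\nabla u}_2 .
\end{aligned}
\end{equation}
This is \eqref{e:basic}.

a) For $u=U$ take $T(z)=z$. Then \eqref{e:AG} and \eqref{e:moment} are
equalities, and by \eqref{e:U} so is the Cauchy-Schwarz inequality.

b) If equality holds in \eqref{e:basic}, it holds at each step of
\eqref{e:chain}. Thus, almost everywhere,
\begin{equation}\label{e:equal}
\partial_1T_1=\dots=\partial_nT_n,\qquad T\cdot e=|T'|,\qquad
T+e=-\frac{\sqrt A}{\norm{\nabla u}_2}\,\frac{\nabla u}{u^{q-1}} .
\end{equation}
Now Lemma \ref{L:map} can be applied with the coordinates taken in any
order, and \eqref{e:chain}, hence \eqref{e:equal}, holds for each of the
resulting maps. The last identity in \eqref{e:equal} expresses $T$ in terms
of $u$ alone, so all these maps agree a.e. Taking $z_i$ as the first
coordinate, we see that
\[
T_i=\tau_i(z_i)\quad\text{a.e.},
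\]
with $\tau_i$ increasing and locally absolutely continuous. Both sides are
continuous on almost every line parallel to the $z_i$-axis, so they
coincide on almost every such line, and $\partial_iT_i=\tau_i'(z_i)$ a.e.

The first identity in \eqref{e:equal} now reads
$\tau_1'(z_1)=\dots=\tau_n'(z_n)$ for a.e.\ $z$. The variables being
independent, these functions equal one constant $\lambda>0$. Thus
$T=(\lambda x+a,\lambda y+b)$ for some $a\in\R^k$ and $b\in\R^{n-k}$. By
the second identity $\lambda x+a$ is parallel to $x$ for a.e.\ $x\in\R^k$,
whence $a=0$. Finally, Lemma \ref{L:map} b) gives
$u^{2^*}=\lambda^nU(\lambda x,\lambda y+b)^{2^*}$.
\end{proof}

The integration by parts above is the following fact, applied to $f=u^q$
and $\tau=V_i$. Its hypothesis at infinity is met since $u^{2^*}$ is
integrable on almost every line.

\begin{lemma}\label{L:parts}
Let $f\geq0$ and $\tau$ be locally absolutely continuous on $\R$, with
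$\tau$ an increasing bijection of $\R$. If $\liminf_{t\to\pm\infty}f(t)=0$
and $f'\tau\in L^1(\R)$, then $\int_\R f\tau'\,dt=-\int_\R f'\tau\,dt$.
\end{lemma}

\begin{proof}
We have $f(t)\leq\int_t^\infty|f'|$. For large $t$ the function $\tau$ is
positive and increasing, so $0\leq f(t)\tau(t)\leq\int_t^\infty|f'\tau|$,
which tends to $0$ as $t\to\infty$. Likewise $f\tau\to0$ at $-\infty$.
Integrate by parts on $[-R,R]$ and let $R\to\infty$.
\end{proof}

\section{The best constant and the extremals}

We now deduce Theorem \ref{T:main} from Theorem \ref{T:basic}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Theorem \ref{T:basic} a) says that $nA+(k-1)J(U)=2(n-1)A$, that is,
\begin{equation}\label{e:JU}
(k-1)J(U)=(n-2)A .
\end{equation}
Let $u$ be as in Theorem \ref{T:basic}. Dividing \eqref{e:basic} by
$(n-2)A$, and using $q\,s^{1/q}\leq q-1+s$ for $s\geq0$, we obtain
\begin{equation}\label{e:final}
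q\Bigl(\frac{J(u)}{J(U)}\Bigr)^{1/q}\ \leq\ q-1+\frac{J(u)}{J(U)}
\ \leq\ q\,\frac{\norm{\nabla u}_2}{\norm{\nabla U}_2}.
\end{equation}
This is \eqref{e:HS} with $K=J(U)^{1/q}/\norm{\nabla U}_2$. By homogeneity
it holds for all a.e.\ positive $u\in\D^{1,2}(\Rn)$. For an arbitrary $u$,
apply it to $|u|+\epsilon U$ and let $\epsilon\to0$. By \eqref{e:JU} we have
$K^{-2}=(n-2)(k-1)J(U)^{1/(n-1)}$, and Lemma \ref{L:beta} below with
$\beta=2n-2$ gives \eqref{e:K}.

The functions \eqref{e:extremals} arise from $U$ by dilations, translations
in $y$ and multiplication by constants, so they give equality in
\eqref{e:HS}. Conversely, a positive extremal, once normalized, gives
equality in \eqref{e:final} and hence in \eqref{e:basic}. By Theorem
\ref{T:basic} b) it has the form \eqref{e:extremals}.

It remains to remove the sign condition. If $u\not\equiv0$ is an extremal,
so is $v=|u|$. For $0\leq\phi\in C_o^\infty(\Rn)$ and $\epsilon>0$,
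\begin{equation}\label{e:super}
K\norm{\nabla(v+\epsilon\phi)}_2\ \geq\ J(v+\epsilon\phi)^{1/q}
\ \geq\ J(v)^{1/q}\ =\ K\norm{\nabla v}_2 .
\end{equation}
Hence $\int\nabla v\cdot\nabla\phi\geq0$, so $v$ is superharmonic, and the
mean value inequality shows that $v>0$ a.e. Therefore $|u|$ has the form
\eqref{e:extremals} with $C>0$. On almost every line parallel to an axis
$u$ is then continuous and without zeros. Its sign is thus independent of
each variable, and so is constant a.e.
\end{proof}

We used the value of the following integral.

\begin{lemma}\label{L:beta}
For $\beta>n-1$,
\[
I(\beta)\ :=\ \int\frac{dz}{|x|\,\rho^{\beta}}\ =\
\frac{2\pi^{n/2}\,\Gamma(\frac{\beta-n+k}2)}{\Gamma(\frac k2)\,\Gamma(\frac\beta2)}
\cdot\frac{\Gamma(k-1)\,\Gamma(\beta-n+1)}{\Gamma(\beta-n+k)} .
\]
\end{lemma}

\begin{proof}
Integration in $y$ gives
\[
\int_{\R^{n-k}}\rho^{-\beta}\,dy\ =\
\pi^{\frac{n-k}2}\,\frac{\Gamma(\frac{\beta-n+k}2)}{\Gamma(\frac\beta2)}\,
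(1+|x|)^{-(\beta-n+k)} .
\]
In polar coordinates on $\R^k$ what remains is the area
$2\pi^{k/2}/\Gamma(\frac k2)$ of the unit sphere times
$\int_0^\infty r^{k-2}(1+r)^{-(\beta-n+k)}\,dr=B(k-1,\beta-n+1)$.
\end{proof}

\begin{rmrk}\label{R:constant}
The extremals in \cite{V} are those of \eqref{e:extremals}, normalized and
parametrized by $t=\frac{n-2}{4(k-1)\lambda^2}$. The constant printed in
the 2006 version, and with it the normalizing factor, is affected by two
slips. Under the constraint $J(u)=1$ the Lagrange multiplier is $K^{-2}$
rather than $K^q$. Also, the integral
$\int_{\R^k}|x|^{-1}(|x|+t)^{2-n-k}\,dx$ is proportional to $t^{1-n}$
rather than $t^{-n-k-1}$. For $k=n$, formula \eqref{e:K} is the constant of
\cite{L}.
\end{rmrk}

\section{An application to other exponents}

The same proof establishes the conjecture of \cite{AFT} in all codimensions
$k\geq2$. For $1<p<n$ we now let
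\[
p'=\frac p{p-1},\qquad q=\frac{p(n-1)}{n-p},\qquad
\gamma=\frac{n-p}{p-1},\qquad \beta=(n-1)p' .
\]

\begin{thrm}\label{T:p}
Let $n\geq3$, $2\leq k\leq n$ and $1<p<n$. Every $u\in\D^{1,p}(\Rn)$
satisfies
\[
\Bigl(\int\frac{|u|^q}{|x|}\,dz\Bigr)^{1/q}\ \leq\ K_p\,\norm{\nabla u}_p,
\qquad K_p^{-p}=(k-1)\,\gamma^{p-1}I(\beta)^{\frac{p-1}{n-1}} .
\]
Equality holds if and only if
$u=C\bigl((|x|+t)^2+|y-y_o|^2\bigr)^{-\gamma/2}$ for some $C\in\R$, $t>0$
and $y_o\in\R^{n-k}$.
\end{thrm}

\begin{proof}
Define $J$ with the new $q$, and take $U=\rho^{-\gamma}$,
$G=U^{p^*}=\rho^{-np'}$ and $A=\int\rho^{-\beta}\,dz$. We have
\[
(q-1)p'=p^*,\qquad q\gamma=\beta=n+\gamma,\qquad
G^{1-\frac1n}=\rho^{p'}G=\rho^{-\beta}.
\]
Thus $A$ is finite. Moreover $\nabla U=-\gamma\rho^{-\gamma-2}(z+e)$, so
$\norm{\nabla U}_p^p=\gamma^pA$.

Let $u>0$ a.e., with $F=u^{p^*}$ and $\int F=\int G$. Then \eqref{e:AG} is
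unchanged, and \eqref{e:moment} becomes
$\norm{u^{q-1}V}_{p'}^{p'}\leq A$. With H\"older's inequality in place of
the Cauchy-Schwarz inequality, \eqref{e:chain} gives
\begin{equation}\label{e:basicp}
nA+(k-1)J(u)\ \leq\ qA^{1/p'}\norm{\nabla u}_p .
\end{equation}
For $u=U$ and $T(z)=z$ every step is an equality, because
$|\nabla U|^{p-2}\nabla U=-\gamma^{p-1}U^{q-1}(z+e)$. Hence
$(k-1)J(U)=\gamma A$. Dividing \eqref{e:basicp} by $\gamma A$ we get
\eqref{e:final} with $L^p$ norms of the gradients. The inequality follows
as before, with $K_p=J(U)^{1/q}/\norm{\nabla U}_p$, which is the stated
value since $J(U)=I(\beta)$. The functions listed give equality by
invariance.

If equality holds in \eqref{e:basicp}, we obtain \eqref{e:equal} with its
last identity replaced by
\[
T+e\ =\ -\frac{A^{1/p'}}{\norm{\nabla u}_p^{p-1}}\,
\frac{|\nabla u|^{p-2}\nabla u}{u^{q-1}} .
\]
This again expresses $T$ in terms of $u$ alone. The proof of Theorem
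\ref{T:basic} b) therefore gives $T=(\lambda x,\lambda y+b)$ and
$u^{p^*}=\lambda^nU(\lambda x,\lambda y+b)^{p^*}$, which identifies the
positive extremals.

Finally, if $u\not\equiv0$ is any extremal, the analogue of \eqref{e:super}
shows that $v=|u|$ satisfies
$\int|\nabla v|^{p-2}\nabla v\cdot\nabla\phi\geq0$ for all
$0\leq\phi\in C_o^\infty(\Rn)$. By the weak Harnack inequality
\cite[Chapter 3]{HKM}, a non-negative function in
$W^{1,p}_{\mathrm{loc}}(\Rn)$ with this property is either zero a.e.\ or
positive a.e. Thus $v$ is a positive extremal, and $u$ has constant sign as
in Section 3.
\end{proof}

\begin{thebibliography}{CFMS}

\bibitem[AFT]{AFT} A. Alvino, V. Ferone and G. Trombetti, \emph{On the best
constant in a Hardy-Sobolev inequality}, Appl. Anal. \textbf{85} (2006),
171--180.

\bibitem[BT]{BT} M. Badiale and G. Tarantello, \emph{A Sobolev-Hardy
inequality with applications to a nonlinear elliptic equation arising in
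astrophysics}, Arch. Ration. Mech. Anal. \textbf{163} (2002), 259--293.

\bibitem[CFMS]{CFMS} D. Castorina, I. Fabbri, G. Mancini and K. Sandeep,
\emph{Hardy-Sobolev extremals, hyperbolic symmetry and scalar curvature
equations}, J. Differential Equations \textbf{246} (2009), 1187--1206.

\bibitem[CNV]{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, \emph{A
mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg
inequalities}, Adv. Math. \textbf{182} (2004), 307--332.

\bibitem[DFZ]{DFZ} W. Dai, J. Fu and A. Zhang, \emph{Sharp gradient
stability for a class of Hardy-Sobolev-Maz'ya inequalities},
arXiv:2509.00814.

\bibitem[FMP]{FMP} A. Figalli, F. Maggi and A. Pratelli, \emph{A mass
transportation approach to quantitative isoperimetric inequalities},
Invent. Math. \textbf{182} (2010), 167--211.

\bibitem[GV]{GV} N. Garofalo and D. Vassilev, \emph{Symmetry properties of
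positive entire solutions of Yamabe-type equations on groups of Heisenberg
type}, Duke Math. J. \textbf{106} (2001), 411--448.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio,
\emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford
University Press, 1993.

\bibitem[Kn]{Kn} H. Knothe, \emph{Contributions to the theory of convex
bodies}, Michigan Math. J. \textbf{4} (1957), 39--52.

\bibitem[L]{L} E. H. Lieb, \emph{Sharp constants in the
Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math.
\textbf{118} (1983), 349--374.

\bibitem[LM]{LM} D. Lin and X.-N. Ma, \emph{Best constant and extremal
functions for a class Hardy-Sobolev-Maz'ya inequalities}, arXiv:2412.09033.

\bibitem[MN]{MN} F. Maggi and R. Neumayer, \emph{A bridge between Sobolev
and Escobar inequalities and beyond}, J. Funct. Anal. \textbf{273} (2017),
2070--2106.

\bibitem[MFS]{MFS} G. Mancini, I. Fabbri and K. Sandeep,
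\emph{Classification of solutions of a critical Hardy-Sobolev operator},
J. Differential Equations \textbf{224} (2006), 258--276.

\bibitem[MS]{MS} G. Mancini and K. Sandeep, \emph{Cylindrical symmetry of
extremals of a Hardy-Sobolev inequality}, Ann. Mat. Pura Appl.
\textbf{183} (2004), 165--172.

\bibitem[M]{M} V. G. Maz'ya, \emph{Sobolev spaces}, Springer, 1985.

\bibitem[MSch]{MSch} V. D. Milman and G. Schechtman, \emph{Asymptotic
theory of finite dimensional normed spaces}, with an appendix by M. Gromov,
Lecture Notes in Math. 1200, Springer, 1986.

\bibitem[N]{N} B. Nazaret, \emph{Best constant in Sobolev trace
inequalities on the half-space}, Nonlinear Anal. \textbf{65} (2006),
1977--1985.

\bibitem[Ri]{Ri} O. Rioul, \emph{Yet another proof of the entropy power
inequality}, arXiv:1606.05969.

\bibitem[Ro]{Ro} M. Rosenblatt, \emph{Remarks on a multivariate
transformation}, Ann. Math. Statist. \textbf{23} (1952), 470--472.

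\bibitem[V]{V} D. Vassilev, \emph{$L^p$ estimates and asymptotic behavior
for finite energy solutions of extremals to Hardy-Sobolev inequalities},
arXiv preprint, version dated June 6, 2006.

\end{thebibliography}

\end{document}
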